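# Simultaneous Uniformization, Quillen Metrics and the String Measure on Super Teichmüller Space

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

In this paper we develop the complex-analytic theory of the Teichmüller space of $N=1$ super Riemann surfaces and apply it to the superstring measure. Our starting point is Sachse's thesis [Sa], which approaches this space by global analysis over Grassmann algebras. In the classical theory, constructing the space is only the first step. It is followed by Bers' simultaneous uniformization [Be], Quillen's metrics [Qu], the local index theorem [ZT] and the Belavin–Knizhnik theorem [BK]. We prove super versions of all four, for every genus $g\geq2$ and every spin structure.

### 1.1 Super Teichmüller space and the string measure

Fix a spin structure, and let $\mathfrak T$ be the corresponding super Teichmüller space, of dimension $3g-3|2g-2$ [LR, Sa, Ot]. A tilde refers to the opposite orientation. The diagonal $\mathfrak T^{cs}\subset\mathfrak T\times\tilde{\mathfrak T}$ consists of pairs $(X,\tilde X)$ whose bodies are mirror images. Their odd moduli are independent.

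Let $\mathcal L$ be the parity-reversed dualizing sheaf, and put $B_j=\operatorname{Ber}R\pi_*\mathcal L^j$. Then $B_3^{-1}$ is the canonical bundle of $\mathfrak T$. By a *metric* on $B_j$ we mean a smooth nondegenerate pairing of $B_j$ with $\tilde B_j$ over $\mathfrak T^{cs}$. Voronov [Vo] constructed the super Mumford isomorphism
$$B_j\cong B_1^{\,2j-1}.\tag{1.1}$$

A surface is called *normal* if it has no holomorphic spinors. For normal surfaces, integrating products of differentials gives the Hodge metric on $B_1$. By (1.1), its fifth power is a Berezinian on $\mathfrak T^{cs}$, the *string measure*. On the theta-null divisor and on the entire odd component, the cohomology sheaves are not locally free [FKP], and this definition breaks down.

### 1.2 The hyperbolic approach

We describe a point of $\mathfrak T^{cs}$ by a subgroup of $OSp(1|2)$ with Fuchsian body. Each element $\gamma\neq1$ is conjugate to $(z,\theta)\mapsto(k_\gamma^2z,k_\gamma\theta)$, where $k_\gamma=\pm e^{-\ell_\gamma/2}$ and $\ell_\gamma$ has positive body. For $j\geq1$ put
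$$Z_j(s)=\prod_{\gamma}\prod_{m\geq j}\bigl(1-k_\gamma^m e^{-s\ell_\gamma}\bigr)^{(-1)^{m-j}},\tag{1.2}$$
where $\gamma$ runs through the primitive conjugacy classes.

Two facts make the analysis manageable. The super Laplacian generates a wave group with finite propagation speed. Moreover, varying $X$ with $\tilde X$ fixed changes only one of its two factors.

### 1.3 Organization

Chapter 2 treats uniformization. Chapter 3 sets up analysis on hyperbolic supersurfaces, and Chapter 4 applies it to (1.2). The metrics are constructed in Chapter 5 and compared under (1.1) in Chapter 6. Chapter 7 contains the local index theorem, and Chapter 8 the results on the string measure.

### 1.4 Main results

1. **Uniformization.** The quasi-Fuchsian subgroups of $OSp(1|2)$ are parametrized biholomorphically by $\mathfrak T\times\tilde{\mathfrak T}$. Every super Riemann surface with even spin structure has a Schottky uniformization (Theorem 2.2.1 and Corollary 2.2.2).

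2. **Isometry.** The functions $Z_j$ define metrics $q_j$ on $B_j$ over all of $\mathfrak T^{cs}$, for both parities. Up to a constant, (1.1) is an isometry (Theorem 6.2.1).

3. **Local index theorem.** With $\omega_{WP}$ the super Weil–Petersson form,
$$c_1(B_j,q_j)=-\frac{2j-1}{16\pi^2}\,\omega_{WP}.$$
Each $q_j$ extends holomorphically and nondegenerately to all of $\mathfrak T\times\tilde{\mathfrak T}$ (Theorems 7.1.1 and 7.2.1).

4. **The string measure.** The Berezinian
$$\frac{(\operatorname{Res}_{s=0}Z_1)^5}{Z_3(0)}\,d\mathrm{vol}_{WP}\tag{1.3}$$
is smooth everywhere, and on normal surfaces it is a constant multiple of the string measure. On the odd component it vanishes identically if and only if $g\leq9$ (Theorems 8.1.1 and 8.2.1).

Fuchsian uniformization is due to Crane and Rabin [CR], who also discuss Schottky supergroups. These groups are widely used in physics [Pl], but we know of no earlier proof of the global statements in 1. The super Weil–Petersson Kähler form was studied by Uehara and Yasui [UY].

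The trace formula and the zeta functions go back to Baranov, Manin, Frolov and Schwarz [BMFS]; see also [Gr, Ni]. Baranov and Schwarz [BS] and Rosly, Schwarz and Voronov [RSV] compared determinants of super Laplacians with the Mumford form. Together these works give (1.3) for normal surfaces, and we do not claim that formula as new. To our knowledge, the metrics and the isometry without the normality assumption, the statements in 3, and the threshold $g=10$ are new. The measure is often said to vanish on the odd component, for instance in the introduction of [FKP].

Regularity across the theta-null divisor was proved in [FKP] for $g\leq11$, also for unequal left and right spin structures. We recall an extension to all genera being attributed to Deligne, and claim no priority for regularity on the even component. We treat neither punctures nor unequal spin structures, and make no assertion about the integral of (1.3).

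## 2 Kleinian supergroups

In this chapter we compare deformations of a Kleinian group with deformations of its conformal boundary. A vanishing theorem in dimension three takes the place of quasiconformal maps.

### 2.1 Notation

All objects are families over a complex Grassmann algebra $\Lambda$, and all constructions are functorial in $\Lambda$. The *body* is obtained by setting the generators of $\Lambda$ to zero. Derivatives are computed over $\Lambda[\epsilon]$, where $\epsilon$ is a product of two further generators.

In superconformal coordinates put $D=\partial_\theta+\theta\partial_z$. The bundle $\mathcal L$ has transition functions $D\theta'$, and on the body $\mathcal L^j=K^{j/2}\oplus\Pi K^{(j+1)/2}$. Superconformal vector fields are sections of $\mathcal L^{-2}$, so first-order deformations of $X$ are classified by $H^1(X,\mathcal L^{-2})$. We write $G=OSp(1|2)$ for the automorphism group of $\mathbb P^{1|1}$. Its underlying group is $SL_2(\mathbb C)$.

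### 2.2 Simultaneous uniformization

**Theorem 2.2.1.** *Let $\Gamma\subset SL_2(\mathbb C)$ be discrete, torsion-free, nonelementary and convex cocompact, with domain of discontinuity $\Omega$. The map $\rho\mapsto\Omega^{1|1}/\rho(\Gamma)$ is a bijection between*

- *lifts $\rho:\Gamma\to G(\Lambda)$ of the inclusion, up to conjugation by elements with trivial body, and*
- *isomorphism classes of deformations over $\Lambda$ of the super Riemann surface $\Omega^{1|1}/\Gamma$.*

*Proof.* Put $W=\mathbb H^3/\Gamma$ and $C=\Omega/\Gamma$. Let $V_m=H^0(\mathbb P^1,K^{-m/2})$, the polynomials of degree at most $m$ in a variable $x$. The Lie superalgebra of $G$ is $V_2\oplus\Pi V_1$. The differential of our map is therefore the sum of
$$b_m:H^1(W,V_m)\to H^1(C,V_m)\to H^1(C,K^{-m/2}),\qquad m=1,2.$$

We use three facts proved in [MP] from Raghunathan's vanishing theorem. For $m\geq1$:

- every closed $L^2$ one-form on $W$ with values in $V_m$ is exact;
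- $\dim H^1(W,V_m)=\frac12\dim H^1(C,V_m)$;
- $H^2(W,V_m)\cong H^2(C,V_m)$.

The operator $\partial_z^{m+1}$ gives an exact sequence $0\to V_m\to K^{-m/2}\to K^{m/2+1}\to0$ on $C$. All components of $C$ have genus at least two. Hence $H^2(C,V_m)=0$, and
$$0\to H^0(K^{m/2+1})\to H^1(C,V_m)\to H^1(K^{-m/2})\to0$$
is exact. Its outer terms are Serre dual, so $b_m$ maps between spaces of equal dimension.

A class in $\ker b_m$ restricts on $C$ to the class of a form $\phi(z)(x-z)^m dz$ with $\phi$ holomorphic. Indeed, up to a constant this is the differential of the $m$-th Taylor polynomial of a local solution of $f^{(m+1)}=\phi$. Represent the class on $W$ by a closed form which, on a collar of $C$, is the pullback of this one.

At height $y$ in the half-space model, the squared norms of $(x-z)^m$ and $dz$ are $O(y^m)$ and $O(y^2)$. The volume density is $y^{-3}$. Since $\int_0^1y^{m-1}dy<\infty$, the form is $L^2$, hence exact. Thus $b_m$ is bijective.

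Neither deformation problem has infinitesimal automorphisms or obstructions. The theorem follows by induction on the powers of the nilpotent ideal of $\Lambda$. ∎

**Corollary 2.2.2.** *The supermanifold of normalized representations in $G$ with quasi-Fuchsian body and given spin structure is isomorphic to $\mathfrak T\times\tilde{\mathfrak T}$. Every super Riemann surface over $\Lambda$ with even spin structure is a quotient by a Schottky supergroup.*

*Proof.* The first map is an isomorphism of underlying manifolds by Bers' theorem, and its differential is bijective by the proof above.

An even spin structure extends over some handlebody. By Koebe's theorem this handlebody comes from a Schottky group uniformizing the given curve. Its spin structures correspond to the lifts of the group to $SL_2(\mathbb C)$. Now apply Theorem 2.2.1. ∎

## 3 Hyperbolic supersurfaces

By Corollary 2.2.2, a point $(X,\tilde X)$ of $\mathfrak T^{cs}$ is a group $\Gamma\subset G(\Lambda)$ with Fuchsian body. We now study the smooth supersurface it defines.

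### 3.1 The operators $Q$ and $S$

Let $\mathbb H$ have coordinates $(z,\theta,w,\eta)$, where $\operatorname{Im}z>0$, $w=\bar z$, and $\theta,\eta$ are independent odd variables. Elements of $G(\Lambda)$ with real body act simultaneously on $(z,\theta)$ and $(w,\eta)$. The word *invariant* refers to this transitive action. Put $M=\Gamma\backslash\mathbb H$ and
$$\tilde D=\partial_\eta+\eta\partial_w,\qquad Y=z-w-\theta\eta,\qquad \xi=\theta-\eta=DY=\tilde DY.$$
Then $Y$ is an invariant section of $\mathcal L^{-1}\otimes\tilde{\mathcal L}^{-1}$. We write $\int$ for the integral over $M$ against $[dz\,dw|d\theta\,d\eta]/Y$.

Let $\mathcal E^n$ be the space of smooth sections of $\mathcal L^n$. Define invariant odd derivations
$$Q=Y^{-n}DY^n:\mathcal E^n\to\mathcal E^{n+1},\qquad S=-Y\tilde D:\mathcal E^n\to\mathcal E^{n-1},$$
and the super Laplacian $A=SQ$. On $\mathcal E^n$ one computes
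$$QS+SQ=n,\qquad\text{hence}\qquad S^2Q^2=A(n+1-A).\tag{3.1}$$
On the four components of a section, $S^2Q^2$ has scalar principal part $\square=(z-w)^2\partial_z\partial_w$. This is the positive hyperbolic Laplacian.

For given $j$ put $E=\mathcal E^j$ and $F=\Pi\mathcal E^{j-1}$, so that $S:E\to F$ and $Q:F\to E$ are even. Unless stated otherwise, $A$ acts on $F$.

Since $\tilde D(a+\eta b)=b+\eta\,\partial_wa$, the operator $S$ is a Dolbeault resolution of $\mathcal L^j$. Likewise the transpose $Q:\mathcal E^{-j}\to\mathcal E^{1-j}$ resolves $\tilde{\mathcal L}^j$. Thus the Berezinian lines of $S$ and $Q$ are $B_j$ and $\tilde B_j$.

For $j\geq3$, the Petersson pairing $\int\varphi\tilde\varphi Y^j$ between $H^0(\mathcal L^j)$ and $H^0(\tilde{\mathcal L}^j)$ is perfect. Indeed, on the body it is a direct sum of nonzero multiples of two classical Petersson products. Since $H^1$ vanishes on both sides, it follows that $A$ is invertible for $j\geq3$.

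### 3.2 Deformations

For even $v\in\mathcal E^{-2}$ and odd $\mu\in\mathcal E^{-3}$ put
$$L_v=vQ^2+\tfrac12(Qv)Q+\tfrac j2(Q^2v),\qquad \mathcal D^j_\mu=\mu Q^2-\tfrac12(Q\mu)Q+\tfrac j2(Q^2\mu).$$
On $\mathcal E^j$ the first operator equals $v\partial_z+\frac12(Dv)D+\frac j2(\partial_zv)$, the superconformal Lie derivative. We let it act on $F$ by the displayed formula, with the same $j$. From (3.1) and $[S,Q^2]=Q$ we get
$$SL_v-L_vS=\mathcal D^j_{Sv}.\tag{3.2}$$

Locally every $\mu$ equals some $Sv$, and $1+\epsilon L_v$ intertwines $S+\epsilon\mathcal D^j_\mu$ with $S$. Hence $S+\epsilon\mathcal D^j_\mu$ resolves $\mathcal L^j$ on the deformation $X_\epsilon$ with class $[\mu]\in H^1(\mathcal L^{-2})$. These operators obey the Leibniz rule. Transposition exchanges $j$ with $1-j$ and realizes Serre duality.

The next proposition is an infinitesimal analogue of the Ahlfors–Weill construction.

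**Proposition 3.2.1.** *Every class in $H^1(\mathcal L^{-2})$ has a unique representative with $Q\mu=0$. For this representative, the hyperbolic supersurface of $(X_\epsilon,\tilde X)$ can be identified with $M$ so that its operators are $Q$ and $S+\epsilon\mathcal D^j_\mu$.*

*Proof.* The first statement follows from Serre duality and the perfectness of the Petersson pairing for $j=3$. For such $\mu$ we have $\mathcal D^j_\mu=\mu Q^2$.

Regard $\mathcal E^n$ as the functions of weight $n$ on the circle bundle $\Gamma\backslash G\to M$, where $G$ is taken with real body. Let $H$ be the weight operator. The vector fields $H,Q,S,Q^2,S^2$ form the left-invariant frame. All their brackets follow from
$$\{Q,S\}=H,\qquad[H,Q]=Q,\qquad[H,S]=-S.$$
These relations persist for $S_\epsilon=S+\epsilon\mu Q^2$, because $\{Q,\mu Q^2\}=(Q\mu)Q^2=0$. So the deformed frame is a flat Cartan connection. Its developing map identifies it with the frame of $\Gamma_\epsilon\backslash G$ for a deformation $\Gamma_\epsilon$.

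The two surfaces of $\Gamma_\epsilon$ have structure sheaves $\ker S_\epsilon$ and $\ker Q$, with superconformal structures given by $Q$ and $S_\epsilon$ respectively. The first is $X_\epsilon$. The second is $\tilde X$, since $S_\epsilon=S$ on $\ker Q$. ∎

Symmetrically, variations of $\tilde X$ leave $S$ fixed and replace $Q$ by $Q+\epsilon\mu'S^2$, where $\mu'\in\mathcal E^3$ and $S\mu'=0$.

### 3.3 The wave group and invariant parametrices

All operators below act continuously on smooth sections and on distributions. The supertrace of a smoothing operator is the integral of its kernel over the diagonal. It vanishes on commutators with one smoothing factor.

**Lemma 3.3.1.** *There is an invariant group $e^{-tA}$, $t\in\mathbb R$, with propagation speed one. For $\phi\in C_c^\infty(\mathbb R)$, the operator $\hat\phi(A)=\int\phi(t)e^{-tA}dt$ is smoothing. On $M$, the group grows at most exponentially, with a finite loss of derivatives. The resolvent $(A+s)^{-1}$ is meromorphic, with smoothing polar parts of finite rank. All these operators depend smoothly on the point of $\mathfrak T^{cs}$.*

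*Proof.* Put $A'=A-j/2$. By (3.1), $A'^2=j^2/4-S^2Q^2$, so $\partial_t^2-A'^2$ is an ordinary wave operator on a vector bundle. If $c(t)$ and $s(t)$ are its two solution operators, then $e^{-tA'}=c(t)-A's(t)$. Invariance follows from uniqueness of solutions. Integration by parts in $t$ and ellipticity of $S^2Q^2$ show that $\hat\phi(A)$ is smoothing.

On the body, the other claims follow from standard theory and
$$(A+s)^{-1}=(j+s-A)\bigl(S^2Q^2+s(s+j)\bigr)^{-1}.$$
In a smooth local trivialization of the family, $A$ differs from its body by a differential operator with nilpotent coefficients. The Duhamel and Neumann series therefore terminate, which gives the general case. ∎

A *parametrix* of $S$ is an operator $P$ with $1-SP$ and $1-PS$ smoothing. We call it *invariant* if it comes from an invariant operator on $\mathbb H$, defined over $\mathbb C$, whose kernel is supported within the injectivity radius of $M$ from the diagonal.

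Choose $\chi(t)$ with small support and equal to $1$ near $0$. Put
$$R_s=\int_0^\infty\chi(t)e^{-t(A+s)}dt.$$
This family is entire in $s$ and inverts $A+s$ modulo smoothing operators. The same construction applies to $QS=j-SQ$ on $E$. Hence $QR_0$ and $R_0S$ are invariant parametrices of $S$ and $Q$, for every integer $j$.

**Lemma 3.3.2.** *Let $T$ be an invariant smoothing operator of small support. Let $\mathcal D_u$ be a differential operator depending linearly, locally and invariantly on $u\in\mathcal E^m$. Then $\operatorname{Str}(\mathcal D_uT)=0$ if $m\neq0$. The volume $\int1$ is a nonzero constant. For an invariant parametrix $P$ and $h\in\mathcal E^0$,*
$$\operatorname{Str}h(1-PS)-\operatorname{Str}h(1-SP)=(1-g)\,\frac{\int h}{\int1}.\tag{3.3}$$

*Proof.* Integration by parts gives $\operatorname{Str}(\mathcal D_uT)=\int ut$, with $t$ an invariant section of weight $-m$ on $\mathbb H$. By transitivity, $t$ is determined by its value at one point. The rotations about that point act on this value by a character which is trivial only for $m=0$.

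In particular, the left side of (3.3) is $c\int h$ with a universal constant $c$. For $h=1$ it is the super index of $S$, which is $(j-1)(g-1)-j(g-1)=1-g$. ∎

Note that the right side of (3.3) does not depend on $j$.

## 4 The Selberg zeta function

We derive the trace formula of [BMFS] in the form we need, and then compute the variation of $Z_j$.

### 4.1 The trace formula

**Proposition 4.1.1.** *For $\phi\in C_c^\infty(0,\infty)$,*
$$\operatorname{Str}\hat\phi(A)=I(\phi)+\sum_\gamma\sum_{r\geq1}\ell_\gamma\,\frac{k_\gamma^{rj}}{1+k_\gamma^r}\,\phi(r\ell_\gamma),$$
*where $I(\phi)$ does not depend on the point of $\mathfrak T^{cs}$.*

*Proof.* Write the kernel on $M$ as a sum over $\Gamma$ and group the terms by conjugacy classes. The identity contributes a universal multiple of $\int1$. The class of $\gamma^r$ contributes the integral over $\langle\gamma\rangle\backslash\mathbb H$ of the diagonal kernel of $(\gamma^r)^*\hat\phi(A)$. Bring $\gamma$ to diagonal form, and put $k=k_\gamma^r$ and $\ell=r\ell_\gamma$.

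The group $N$ of supertranslations has dimension $1|1$ and acts freely on $\mathbb H$, with invariants $u=\log(Y/2i)$ and $\xi$. The slice $z+w=\theta+\eta=0$ makes $\mathbb H$ a product, on which $\gamma^r$ acts by
$$(a,\alpha;u,\xi)\mapsto(k^2a,k\alpha;u-\ell,k\xi).$$
Along $N$, the operator $\hat\phi(A)$ is a convolution. The substitution $n\mapsto n^{-1}\gamma^r(n)$ is linear in $(a,\alpha)$ and produces the factor $(1-k)/(1-k^2)=1/(1+k)$. What remains is the diagonal kernel of the operator induced on $N$-invariant sections.

On such sections, the definitions of $Q$ and $S$ give
$$A\bigl(f_0(u)+\xi f_1(u)\bigr)=(\partial_u+j-1)f_0-\xi\,\partial_uf_1.$$
Thus $(\gamma^r)^*e^{-tA}$ sends $f_0$ to a multiple of $f_0(u-\ell-t)$, and $f_1$ to $k^jf_1(u-\ell+t)$. For $t>0$ only the second meets the diagonal. It is even in $F$ and contributes $k^j\phi(\ell)$. Integration over one period in $u$ gives the factor $\ell_\gamma$. ∎

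### 4.2 Variation and continuation

Up to sign and an additive constant, $k_\gamma+k_\gamma^{-1}$ is the supertrace of $\gamma$. The matrix entries of $\gamma$ and their first derivatives grow at most exponentially in the word length. Hence (1.2) converges, together with its first derivatives, for large $\operatorname{Re}s$.

On the body, $Z_j$ is a quotient of translates of the classical meromorphic functions
$$Z^+(s)=\prod_{\gamma,\,m\geq0}(1-e^{-(s+m)\ell_\gamma}),\qquad Z^-(s)=\prod_{\gamma,\,m\geq0}(1-\operatorname{sgn}(k_\gamma)e^{-(s+m)\ell_\gamma}).$$

**Proposition 4.2.1.** *The function $Z_j$ is meromorphic on $\mathbb C$. For any variation $\delta$ in $\mathfrak T^{cs}$, with corresponding variation $\dot A$,*
$$\delta\log Z_j(s)=\operatorname{Str}\dot A\bigl((A+s)^{-1}-R_s\bigr).\tag{4.1}$$

*Proof.* Duhamel's formula and cyclicity give
$$\delta\operatorname{Str}\hat\phi(A)=-\operatorname{Str}\bigl(\dot A\,\widehat{t\phi}(A)\bigr).$$
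To justify cyclicity, insert a factor $\hat\psi(A)$ and let $\psi$ tend to the delta function.

For large $\operatorname{Re}s$, the exponential bounds allow us to take $\phi(t)=-(1-\chi(t))e^{-st}/t$ on $t>0$. By Proposition 4.1.1, $\operatorname{Str}\hat\phi(A)$ is then $\log Z_j(s)$ plus a term independent of the moduli. This proves (4.1).

The right side of (4.1) is meromorphic on $\mathbb C$. Take for $\delta$ the Euler field of the odd coordinates, which acts invertibly on nilpotent functions. It follows that the nilpotent part of $\log Z_j$ is meromorphic, and hence so is $Z_j$. ∎

## 5 Quillen metrics

We describe the Berezinian lines in a way that does not require locally free cohomology. The description follows Quillen [Qu], and the connections below are in the spirit of Beilinson and Schechtman [BeS].

### 5.1 Connections defined by parametrices

Let $S:E\to F$ be the Dolbeault operator of any line bundle. A *stabilization* is an invertible even operator
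$$\mathbb S:E\oplus W\to F\oplus U$$
that differs from $S\oplus0$ by a smoothing operator of finite rank. Here $U$ and $W$ are free modules of finite rank with chosen bases. Stabilizations exist, because invertibility can be checked on the body.

Each stabilization determines a frame $e(\mathbb S)$ of the Berezinian line. This frame is unchanged by adding an identity block, and
$$e(\mathbb S')=\operatorname{Ber}(\mathbb S'\mathbb S^{-1})^{-1}e(\mathbb S).$$
For a deformation $S+\epsilon\dot S$ and a parametrix $P$, define
$$\nabla^Pe(\mathbb S)=-\operatorname{Str}\bigl(\dot{\mathbb S}\mathbb S^{-1}-\dot SP\bigr)\,e(\mathbb S).\tag{5.1}$$
This is independent of the stabilization, because
$$\delta\log\operatorname{Ber}(\mathbb S'\mathbb S^{-1})=\operatorname{Str}\bigl(\dot{\mathbb S}'\mathbb S'^{-1}-\dot{\mathbb S}\mathbb S^{-1}\bigr).\tag{5.2}$$

**Lemma 5.1.1.**

(a) *$\nabla^{P'}-\nabla^P=\operatorname{Str}\dot S(P'-P)$.*

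(b) *Let $\dot S'=\dot S+S\alpha-\beta S$ with differential operators $\alpha,\beta$. Identify the two lines by $(1+\epsilon\alpha,1+\epsilon\beta)$. Then*
$$\nabla'-\nabla=\operatorname{Str}\beta(1-SP)-\operatorname{Str}\alpha(1-PS).$$

(c) *Serre duality carries $\nabla^P$ to the connection of the transposed parametrix.*

(d) *Let $\mathsf D$ be a prime divisor near which $\dot S$ vanishes. Let $P,P_1$ be parametrices for $L$ and $L(-\mathsf D)$. Under*
$$\operatorname{Ber}R\Gamma(L)\cong\operatorname{Ber}R\Gamma(L(-\mathsf D))\otimes\operatorname{Ber}(L|_{\mathsf D}),$$
*with the last factor held constant, the connections differ by $\operatorname{Str}\dot S(P-P_1)$.*

*Proof.* Part (a) is immediate, and (c) follows by transposing $\mathbb S$.

For (b), take $\mathbb S'=(1+\epsilon\beta)^{-1}\mathbb S(1+\epsilon\alpha)$, so that the frames correspond. The supertrace in (5.1) changes by
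$$\operatorname{Str}(\mathbb S\alpha\mathbb S^{-1}-S\alpha P)-\operatorname{Str}\beta(1-SP).$$
Write the first operator as $\mathbb S\alpha(\mathbb S^{-1}-P)+(\mathbb S-S)\alpha P$. By cyclicity its supertrace is $\operatorname{Str}\alpha(1-PS)$.

For (d), choose a small closed disc $O$ around $\mathsf D$ near which $\dot S=0$. By unique continuation, $L(-\mathsf D)$ has a stabilization $\mathbb S_1$ whose added terms are independent of $\epsilon$ and supported off $O$. Use the same terms for $L$. Add a smoothing map to $L|_{\mathsf D}$, supported in $O$, which equals restriction on holomorphic sections. Call the result $\mathbb S$.

We may pass to the quasi-isomorphic subcomplexes of sections that are holomorphic near $O$ in the source and zero near $O$ in the target. There $\mathbb S$ is block triangular, with diagonal blocks $\mathbb S_1$ and the identity of $L|_{\mathsf D}$. So $\mathbb S$ is invertible and the frames correspond. Moreover, $\mathbb S^{-1}=\mathbb S_1^{-1}$ on sections supported off $O$. Now compare the two expressions (5.1). ∎

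**Corollary 5.1.2.** *For $\dot S=\mathcal D^j_\mu$ and invariant $P$, the connection $\nabla=\nabla^P$ on $B_j$ depends neither on $P$ nor on the representative of $[\mu]$.*

*Proof.* Use (a), (b), (3.2), and Lemma 3.3.2 with $m=-3$ and $m=-2$. ∎

### 5.2 Construction of the metrics

Locally on $\mathfrak T^{cs}$, choose a circle about $0$ that avoids the spectra of $QS$ and $SQ$. Let $p$ denote the two spectral projectors of its interior, with images $V_E\subset E$ and $V_F\subset F$. These images are free of finite rank, and $S$ and $Q$ are invertible on their complements. Therefore
$$B_j=\operatorname{Ber}V_E\otimes(\operatorname{Ber}V_F)^{-1},\qquad\tilde B_j=\operatorname{Ber}V_F\otimes(\operatorname{Ber}V_E)^{-1}.$$
This gives a tautological pairing between $B_j$ and $\tilde B_j$.

Put
$$\Delta(s)=\frac{Z_j(s)}{\operatorname{Ber}(A+s|V_F)},\qquad \mathbb A_s=(A+s)(1-p)+p.$$
By (4.1) and (5.2),
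$$\delta\log\Delta(s)=\operatorname{Str}\bigl(\dot{\mathbb A}_s\mathbb A_s^{-1}-\dot AR_s\bigr).\tag{5.3}$$
The right side is holomorphic near $s=0$ and smooth in the moduli. Integrating from a point of the underlying manifold gives
$$\Delta(s)=s^d\bigl(\Delta_j+O(s)\bigr),$$
with $d$ constant and $\Delta_j$ smooth and invertible.

**Definition 5.2.1.** The *Quillen metric* $q_j$ is the tautological pairing divided by $\Delta_j$.

Enlarging the circle divides both the pairing and $\Delta_j$ by the Berezinian of $A$ on the added summand. So $q_j$ is globally defined. By naturality it is invariant under the spin mapping class group.

**Proposition 5.2.2.** *Let $e,\tilde e$ be holomorphic frames on $\mathfrak T$ and $\tilde{\mathfrak T}$. For $\delta$ tangent to $\mathfrak T$,*
$$\delta\log q_j(e,\tilde e)=\nabla_\delta e/e.$$
*The mirror statement holds along $\tilde{\mathfrak T}$.*

*Proof.* Choose bases of $V_E$ and $V_F$. Take the stabilizations
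$$\mathbb S(f,v)=(S(1-p)f+v,\;pf),\qquad\mathbb Q(f,u)=(Q(1-p)f+u,\;pf).$$
Their frames are tautologically dual, up to sign, and $\mathbb S\mathbb Q=\mathbb A_0\oplus1$. Hence (5.3) becomes
$$\delta\log\Delta_j=\operatorname{Str}(\dot{\mathbb S}\mathbb S^{-1}-\dot S\,QR_0)+\operatorname{Str}(\dot{\mathbb Q}\mathbb Q^{-1}-\dot Q\,R_0S).$$
This says that $q_j$ is parallel for the connections of the invariant parametrices $QR_0$ and $R_0S$.

In the trivialization of Proposition 3.2.1 we have $\dot S=\mathcal D^j_\mu$ and $\dot Q=0$. The second connection is then trivial, and $\tilde e$ is constant. For the mirror statement, exchange the roles of $S$ and $Q$ and use Lemma 5.1.1(c). ∎

## 6 The Mumford isomorphism

We show that Voronov's isomorphism is parallel. The reason is that every correction term is linear in $j$.

### 6.1 Voronov's construction

Locally on $\mathfrak T$, choose an even meromorphic section $\nu$ of $\mathcal L$ with simple zeros and poles, and let $\mathsf D$ be its divisor. Then $\nu^j$ identifies $\mathcal O(j\mathsf D)$ with $\mathcal L^j$.

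Multiplication by an even unit has Berezinian $1$ on the structure sheaf of a prime divisor. Thus the Berezinian of the restriction of a line bundle to such a divisor does not depend on the bundle. The divisor sequences therefore give
$$B_j\cong B_0\otimes J^j,\tag{6.1}$$
where the line $J$ depends only on $\mathsf D$. Eliminating $J$ gives $B_j\cong B_0^{1-j}\otimes B_1^j$. Serre duality gives $B_0\cong B_1^{-1}$, and we obtain (1.1). It is independent of $\nu$ [Vo].

### 6.2 The isometry

**Theorem 6.2.1.** *Under (1.1), $q_j=c\,q_1^{2j-1}$. The constant $c\neq0$ depends only on $g$, $j$ and the parity of the spin structure.*

*Proof.* By Proposition 5.2.2 and its mirror statement, it suffices to show that (1.1) is parallel for $\nabla$. Serre duality is parallel by Lemma 5.1.1(c). So it is enough to prove that the connections on the two sides of (6.1) differ by $j$ times a quantity independent of $j$.

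Represent a tangent vector by $\mu$. By Corollary 5.1.2 we may add any $Sv$ to it. First arrange that $\mu$ vanishes near $\mathsf D$. Then use cut-off supertranslations to make the divisor independent of $\epsilon$. Now $J$ is constant, and $\nu_\epsilon=\nu(1+\epsilon h)$ with $h\in\mathcal E^0$.

By the Leibniz rule, $\nu_\epsilon^j$ intertwines $S+\epsilon\mathcal D^0_\mu$ on $\mathcal O(j\mathsf D)$ with $S+\epsilon\mathcal D^j_\mu$. By Lemma 5.1.1(b) and (3.3), the factor $1+\epsilon jh$ changes the connection by $\pm j(1-g)\int h/\int1$. This is linear in $j$.

Let $P_j$ be invariant parametrices. By Lemma 5.1.1(d), the remaining difference is
$$\operatorname{Str}\mathcal D^0_\mu\bigl(\nu^{-j}P_j\nu^j-P_0\bigr).\tag{6.2}$$
It involves the kernels only near the diagonal over $\operatorname{supp}\mu$.

In a chart, every parametrix differs by a smooth kernel from the local inverse $P^{\rm flat}=-\tilde D\,\partial_w^{-1}Y^{-1}$. Put $z_{12}=z_1-z_2$ and $\theta_{12}=\theta_1-\theta_2$. The kernel of $\partial_w^{-1}$ is a multiple of $\theta_{12}(\eta_1-\eta_2)/z_{12}$. Consequently
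$$\theta_{12}P^{\rm flat}=0,\qquad z_{12}P^{\rm flat}\in\theta_{12}C^\infty.$$
For the ideal $\mathcal I=(z_{12},\theta_{12})$ of smooth functions, this gives
$$\mathcal I\,P_0\subset C^\infty,\qquad\mathcal I^2P_0\subset\mathcal I^2.\tag{6.3}$$

The kernel
$$\tau=\frac{z_2-w_2-\theta_2\eta_2}{z_1-w_2-\theta_1\eta_2}$$
is invariant, of weight $1$ in the first point and $-1$ in the second. It satisfies $\tau-1\in\mathcal I$. By (6.3), the product of kernels $P_0\tau^j$ is an invariant parametrix, and we take it for $P_j$.

Put $\sigma=\tau\,\nu(2)/\nu(1)$, so that $\sigma-1\in\mathcal I$. Then (6.2) equals $\operatorname{Str}\mathcal D^0_\mu\bigl(P_0(\sigma^j-1)\bigr)$. We have $\sigma^j-1\equiv j(\sigma-1)$ modulo $\mathcal I^2$. The operator $\mathcal D^0_\mu$ is a vector field, so it maps $\mathcal I^2$ into $\mathcal I$, which vanishes on the diagonal. By (6.3), the expression (6.2) is linear in $j$. ∎

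## 7 The local index theorem

Represent tangent vectors $\delta$ to $\mathfrak T$ and $\delta'$ to $\tilde{\mathfrak T}$ by $\mu$ and $\mu'$, as in Section 3.2. The Weil–Petersson form is the nondegenerate $(1,1)$-form
$$\omega_{WP}(\delta,\delta')=\mathrm{const}\cdot\int\mu\mu'.$$
We normalize it so that its restriction to the underlying moduli space is the classical form with class $2\pi^2\kappa_1=24\pi^2\lambda$ [Wo]. Here $\lambda$ is the Hodge class.

### 7.1 Curvature

**Theorem 7.1.1.** *On $\mathfrak T^{cs}$ we have $c_1(B_j,q_j)=-\dfrac{2j-1}{16\pi^2}\,\omega_{WP}$.*

*Proof.* By Proposition 5.2.2 we must differentiate $\nabla_\delta e/e$ along $\delta'$. In this direction $S$ and $\mu$ stay fixed, while
$$\delta'Q=\mu'S^2,\qquad\delta'(Q^2)=(Q\mu')S^2+\mu'S.$$

Write $\mu=Sv$ locally. In each term of $(\delta'L_v)f$, an operator $S$ acts directly on $v$ or on $f$. Hence $\delta'L_v=\alpha+X_vS$, where $\alpha$ is an invariant differential expression in $\mu$ and $\mu'$ alone. Thus $1+\epsilon\epsilon'\alpha$ induces the canonical isomorphism between the two Dolbeault models of $X_\epsilon$.

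By (3.2), $\delta'\mathcal D^j_\mu=S\alpha-\beta S$ for a differential operator $\beta$. Since $S$ is locally surjective, $\beta$ also depends only on $\mu$ and $\mu'$. Parts (a) and (b) of Lemma 5.1.1 give
$$\delta'\delta\log q_j(e,\tilde e)=\operatorname{Str}\mathcal D^j_\mu\,\delta'P+\operatorname{Str}\beta(1-SP)-\operatorname{Str}\alpha(1-PS).$$

Take $P=QR_0$. Its variation is smoothing, because $S$ is fixed. By Duhamel's formula and finite propagation, it depends invariantly on $\mu'$, and only on its values within a bounded distance.

The right side therefore has the form $\int\mu\,T(\mu')$. Here $T$ is a continuous invariant map from holomorphic to smooth sections of weight $3$ on $\mathbb H$. Evaluation of $T(\mu')$ at the centre of the disc model is a rotation-equivariant functional. The monomials $z^a\theta^b$ have distinct rotation weights, so this functional is a multiple of evaluation. By transitivity, $T$ is a scalar.

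Hence $c_1(B_j,q_j)=c_j\omega_{WP}$. The constant $c_j$ is computed on $\mathbb H$ and does not depend on the genus.

On the underlying spin moduli space, Grothendieck–Riemann–Roch gives $c_1(R\pi_*K^n)=(6n^2-6n+1)\lambda$ for $n\in\frac12\mathbb Z$. Subtracting the value at $n=(j+1)/2$ from that at $n=j/2$ gives
$$c_1(B_j)=-\tfrac32(2j-1)\lambda.$$
Since $\lambda\neq0$ rationally for $g\geq3$ [Ha], this determines $c_j$. ∎

### 7.2 Holomorphic extension

The following argument adapts one that Kim [Ki] gave for ordinary surfaces.

**Theorem 7.2.1.** *The metric $q_j$ extends to a holomorphic nondegenerate pairing over $\mathfrak T\times\tilde{\mathfrak T}$. Theorem 6.2.1 holds there as well.*

*Proof.* By Corollary 2.2.2, the cup product on $H^1(\Gamma,\mathfrak{osp}(1|2))$ defines a holomorphic nondegenerate two-form $\omega_G$ on the product. This is Goldman's form.

On $\mathfrak T^{cs}$, the variations of the Cartan connection in Proposition 3.2.1 are invariant differential expressions in $\mu$ or $\mu'$. The preceding proof shows that $\omega_G(\delta,\delta')$ is a constant multiple of $\int\mu\mu'$.

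On two vectors tangent to $\mathfrak T$, the form is $\int\mu_1\,U\mu_2$, with $U$ an invariant differential operator of weight $6$. Such an operator is a combination of the $S^aQ^{a+6}$, so it kills $\mu_2$. The same holds along $\tilde{\mathfrak T}$.

Thus $\omega_G$ restricts to a nonzero multiple of $\omega_{WP}$, which is closed by Theorem 7.1.1. By analytic continuation, $\omega_G$ is closed and vanishes along both factors everywhere.

Both factors are simply connected. Integrating in each of them gives a holomorphic function $\Phi$ with $\partial\tilde\partial\Phi=\omega_G$. Since Teichmüller space is Stein and contractible, there are global frames $e,\tilde e$.

By Theorem 7.1.1, $\log q_j(e,\tilde e)-c\,\Phi$ is killed by $\partial\tilde\partial$ on $\mathfrak T^{cs}$ for a suitable constant $c$. It therefore equals $f(X)+\tilde f(\tilde X)$ with $f,\tilde f$ holomorphic. The required extension is $\exp(c\Phi+f+\tilde f)$. The isometry extends by analytic continuation. ∎

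## 8 The string measure

We now specialize to $j=1$ and $j=3$, and determine what happens when there are holomorphic spinors.

### 8.1 The measure for arbitrary spin structure

Put $h^0=\dim H^0(K^{1/2})$. We first describe $A$ on $\mathcal E^0$ over the body.

Write an even function as $a-\theta\eta\,c/(z-w)$. Then $A(a,c)=(c,\,c-\square a)$, so the generalized kernel consists of the constants. On odd functions,
$$A(\theta a+\eta b)=(z-w)(\theta\,\partial_zb-\eta\,\partial_wa).$$
This is the skew-adjoint Dirac operator, whose kernel has dimension $2h^0$.

Over $\Lambda$, the operator $A$ on $\mathcal E^0$ is symmetric for the pairing $\int ff'$, and $A1=0$. For a small spectral circle we therefore have an $A$-invariant orthogonal decomposition
$$p\,\mathcal E^0=\Lambda\cdot1\oplus V',$$
with $V'$ of rank $0|2h^0$.

**Theorem 8.1.1.** *The function $Z_1$ has at most a simple pole at $0$, and its residue $\mathsf r$ is smooth on $\mathfrak T^{cs}$. On normal surfaces, $\mathsf r\,q_1$ is a constant multiple of the Hodge metric. Under the Mumford isomorphism, for every spin structure,*
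$$(\mathsf r\,q_1)^5=\mathrm{const}\cdot\frac{\mathsf r^5}{Z_3(0)}\,d\mathrm{vol}_{WP}.$$

*Proof.* We have
$$\operatorname{Ber}(A+s|V_F)=s^{-1}\det(A+s|V').$$
On the body, $Z_1(s)=Z^-(s+\frac12)/Z^+(s+1)$. It is classical that $Z^+$ has a simple zero at $1$, and that $Z^-$ has a zero of order $2h^0$ at $\frac12$ [DP, Sar]. So $d=0$ in Section 5.2, and
$$\mathsf r=\Delta_1\det(A|V')\tag{8.1}$$
is smooth.

On a normal surface $V'=0$, so $\mathsf r\,q_1$ is the tautological pairing. The operator $S$ maps $V_E$ into the constants and $\int Sf=0$. Hence $S$ vanishes on $V_E$, and $V_E=H^0(\mathcal L)$. The tautological pairing is then the Hodge metric, up to a power of the constant $\int1$.

For $j=3$ we have $V_F=0$, and $Z_3(0)$ is invertible because its body is a convergent product. The tautological pairing is the Berezinian of the Petersson pairing, which is $d\mathrm{vol}_{WP}$ up to a constant. Thus $q_3=\mathrm{const}\cdot d\mathrm{vol}_{WP}/Z_3(0)$. Now apply Theorem 6.2.1. ∎

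The factor $\mathsf r^5$ is the regularized Gaussian integral over ten scalar superfields, with the constant modes removed.

### 8.2 The odd component

**Theorem 8.2.1.** *For odd spin structure, the measure (1.3) vanishes identically if and only if $g\leq9$.*

*Proof.* By smoothness, it suffices to work near the points with $h^0=1$, which form a dense open set. Let $\psi$ span $H^0(K^{1/2})$. The form
$$b(f,f')=\int(Af)f'=\pm\int Qf\cdot Sf'$$
is supersymmetric. On $V'$, which has rank $0|2$, both $b$ and $\int ff'$ are therefore skew, and the latter is perfect. Let $m$ be the value of $b$ on a basis of $V'$. By (8.1), $\mathsf r$ is a unit times $m^2$. So we must decide when $m^{10}=0$.

Near our point, $R\pi_*\mathcal O$ has a minimal model $\mathcal O^{1|1}\to\mathcal O^{g|1}$. The even generator is the function $1$. The odd generator lifts $\theta\psi$, and its differential is $(\zeta_1,\dots,\zeta_g;a)$, with $\zeta_i$ odd and $a$ even.

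The linear parts of the $\zeta_i$ describe the cup product
$$\psi:H^1(K^{-1/2})\to H^1(\mathcal O).$$
This map is surjective, being dual to the injection $\psi:H^0(K)\to H^0(K^{3/2})$. Hence the $\zeta_i$ belong to a system of odd coordinates on $\mathfrak T$. Define $\tilde\zeta_i$ on $\tilde{\mathfrak T}$ in the same way.

Work modulo the $\zeta_i$. There is an odd $f\in\mathcal E^0$ lifting $\theta\psi$ with $Sf=au$, where $u$ lifts a generator of $H^1(K^{1/2})$. Since $f$ is odd,
$$0=b(f,f)=\pm a\int Qf\cdot u.$$
The integral is a unit by Serre duality. So $a=0$, and $Af=-QSf=0$. After subtracting its mean, $f$ belongs to a basis of $V'$. Therefore $m\in(\zeta_1,\dots,\zeta_g)$. By symmetry the same holds for the $\tilde\zeta_i$, and so
$$m=\sum_{i,k=1}^g\zeta_i\,m_{ik}\,\tilde\zeta_k.$$

It remains to show that the matrix $(m_{ik})$ is invertible. Let $\epsilon_1,\epsilon_2$ be odd generators. Deform $X$ by $\epsilon_1x$, with $x\in H^1(K^{-1/2})$, and deform $\tilde X$ by $\epsilon_2\tilde x$.

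Represent $x\psi\in H^1(\mathcal O)$ by an antiholomorphic one-form $c$. Then $\theta\psi$ lifts to a holomorphic function on the universal cover of $X$ whose periods are those of $\pm\epsilon_1c$. Subtract $\pm\epsilon_1$ times a smooth function with the periods of $c$, whose body is a primitive $u_1$ of $c$. This gives $f_1\in\mathcal E^0$ with
$$Sf_1\equiv\mp\epsilon_1Su_1,\qquad Af_1\equiv0\pmod{\epsilon_1\epsilon_2}.$$
Construct $f_2$ symmetrically from the holomorphic form $\tilde c$ representing $\tilde x\tilde\psi$.

Since $(1-p)f_i\equiv0$ modulo $\epsilon_1\epsilon_2$, projecting the $f_i$ to $V'$ does not change $b(f_1,f_2)$. Their projections form a basis. Hence, up to a nonzero constant,
$$m=\int Sf_1\cdot Qf_2=\epsilon_1\epsilon_2\int_{|X|}c\wedge\tilde c.$$
Every $c$ and $\tilde c$ occurs, and this pairing is perfect. So $(m_{ik})$ is invertible.

It follows that $m^g\neq0$ and $m^{g+1}=0$. Thus $m^{10}=0$ exactly when $g\leq9$. ∎

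## Bibliography

[Be] L. Bers, *Simultaneous uniformization*, Bull. Amer. Math. Soc. 66 (1960).

[BeS] A. Beilinson, V. Schechtman, *Determinant bundles and Virasoro algebras*, Comm. Math. Phys. 118 (1988).

[BK] A. Belavin, V. Knizhnik, *Algebraic geometry and the geometry of quantum strings*, Phys. Lett. B 168 (1986).

[BMFS] M. Baranov, Yu. Manin, I. Frolov, A. Schwarz, *A superanalog of the Selberg trace formula and multiloop contributions for fermionic strings*, Comm. Math. Phys. 111 (1987).

[BS] M. Baranov, A. Schwarz, *On the multiloop contribution to the string theory*, Int. J. Mod. Phys. A (1987).

[CR] L. Crane, J. Rabin, *Super Riemann surfaces: uniformization and Teichmüller theory*, Comm. Math. Phys. 113 (1988).

[DP] E. D'Hoker, D. H. Phong, *On determinants of Laplacians on Riemann surfaces*, Comm. Math. Phys. 104 (1986).

[FKP] G. Felder, D. Kazhdan, A. Polishchuk, *Regularity of the superstring supermeasure and the superperiod map*, arXiv:1905.12805.

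[Gr] C. Grosche, *Selberg supertrace formula for super Riemann surfaces, analytic properties of Selberg super zeta-functions and multiloop contributions for the fermionic string*, Comm. Math. Phys. 133 (1990).

[Ha] J. Harer, *The second homology group of the mapping class group of an orientable surface*, Invent. Math. 72 (1983).

[Ki] Y.-H. Kim, *Holomorphic extensions of Laplacians and their determinants*, arXiv:math/0505530.

[LR] C. LeBrun, M. Rothstein, *Moduli of super Riemann surfaces*, Comm. Math. Phys. 117 (1988).

[MP] P. Menal-Ferrer, J. Porti, *Twisted cohomology for hyperbolic three manifolds*, arXiv:1001.2242.

[Ni] H. Ninnemann, *Deformations of super Riemann surfaces*, Comm. Math. Phys. 150 (1992).

[Ot] N. Ott, *Super Teichmüller space*, arXiv:2610.03488.

[Pl] S. Playle, *Deforming super Riemann surfaces with gravitinos and super Schottky groups*, arXiv:1510.06749.

[Qu] D. Quillen, *Determinants of Cauchy–Riemann operators over a Riemann surface*, Funct. Anal. Appl. 19 (1985).

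[RSV] A. Rosly, A. Schwarz, A. Voronov, *Superconformal geometry and string theory*, Comm. Math. Phys. 120 (1989).

[Sa] C. Sachse, *Global analytic approach to super Teichmüller spaces*, arXiv:0902.3289.

[Sar] P. Sarnak, *Determinants of Laplacians*, Comm. Math. Phys. 110 (1987).

[UY] S. Uehara, Y. Yasui, *The Weil–Petersson Kähler form on the super Teichmüller space*, Phys. Lett. B (1990).

[Vo] A. Voronov, *A formula for Mumford measure in superstring theory*, Funct. Anal. Appl. 22 (1988).

[Wo] S. Wolpert, *On the homology of the moduli space of stable curves*, Ann. of Math. 118 (1983).

[ZT] P. Zograf, L. Takhtajan, *A local index theorem for families of $\bar\partial$-operators on Riemann surfaces*, Uspekhi Mat. Nauk 42 (1987).
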